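# The local model theorem for local shtukas, by base change from the Lang map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Arasteh Rad's local model theorem for Rapoport–Zink spaces of local $\mathbb P$-shtukas. One change of variables shows that the local model map is a base change of the Lang map of the loop group followed by the projection to the affine flag variety. Formal smoothness follows at once. The statement about sections follows by pasting Cartesian squares.

## 1. Introduction

### Setting

A *space* is a set-valued functor on $\mathbb F_q$-algebras $A$. The map $a\mapsto a^q$ induces an endomorphism $\sigma$ of every space, and $\sigma$ commutes with all morphisms of spaces. A morphism $X\to Y$ is *formally smooth* (resp. *formally étale*) if
$$X(A)\to X(A/I)\times_{Y(A/I)}Y(A)$$
is surjective (resp. bijective) whenever $I^2=0$. The same then holds for nilpotent $I$. Both properties are stable under composition and base change.

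Let $\mathbb P$ be a smooth affine group scheme over $\mathbb F_q[[z]]$ with connected reductive generic fibre. Its loop group, positive loop group and affine flag variety are
$$G(A)=\mathbb P\big(A((z))\big),\qquad K(A)=\mathbb P\big(A[[z]]\big),\qquad F=G/K .$$
Quotients and (right) torsors are taken in the fpqc topology. By Lemma 3 below, the étale topology gives the same $K$-torsors. We write $[g]\in F$ for the class of $g\in G$.

For a $K$-torsor $\mathcal L_+$ over $A$, let $\mathcal L$ be the induced $G$-torsor. A trivialization $\delta:\mathcal L\to G_A$ gives a coset $x=\delta(\mathcal L_+)\in F(A)$. The pair $(\mathcal L_+,\delta)$ is recovered as the fibre of $G\to F$ over $x$, with its inclusion in $G_A$. We therefore write $x=(\mathcal L_+,\delta)$. Trivializations of $\mathcal L_+$ correspond to elements $g\in G(A)$ with $[g]=x$.

A *local $\nabla\mathscr H$-datum* $(\mathbb P,\hat Z,b)$ consists of $\mathbb P$, an element $b\in G(\overline{\mathbb F}_q)$ given up to $\sigma$-conjugacy, and a bound $\hat Z$ with reflex ring $\kappa[[\xi]]\supset\mathbb F_q[[\zeta]]$. Fix $b$, and put $B=\operatorname{Spf}\overline{\mathbb F}_q[[\xi]]$ and $X_B=B\times X$. For $t\in B(A)$, let $b_t\in G(A)$ be the image of $b$. Thus $b_{\sigma t}=\sigma(b_t)$.

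The bound is given by a $K$-stable closed ind-subscheme of $F\times\operatorname{Spf}R$ with quasi-compact special fibre, for a finite extension $R$ of the reflex ring. The points lying in it after base change to $R$ form a $K$-stable subsheaf
$$Z\subset F_B .$$
Since $B\to\operatorname{Spf}\kappa[[\xi]]$ is formally étale, the theorem below also holds with the bound over the reflex ring as target.

A *local shtuka* over $(A,t)$ is a $K$-torsor $\mathcal L_+$ with an isomorphism $\tau:\sigma^*\mathcal L\to\mathcal L$. It is *bounded* if $(\mathcal L_+,\gamma\circ\tau^{-1})$ lies in $Z$ for one, equivalently every, local trivialization $\gamma$ of $\sigma^*\mathcal L_+$. A *quasi-isogeny* to the local shtuka $(K,b\sigma)$ is an isomorphism $\delta:\mathcal L\to G_A$ with
$$\delta\circ\tau=b_t\circ\sigma^*\delta. \tag{1}$$

The *Rapoport–Zink space* $M$ classifies bounded local shtukas with such a quasi-isogeny $\bar\delta$ over $A/\zeta A$. It is a formal scheme, locally formally of finite type over $B$ [AH, Theorem 4.18]. The statement of the theorem presupposes this fact, and we use it only to choose an étale cover of $M$.

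Let $\widetilde M$ classify the same data together with a trivialization $\gamma$ of $\sigma^*\mathcal L_+$. The *local model roof* is
$$M\xleftarrow{\ \pi\ }\widetilde M\xrightarrow{\ \pi^{\rm loc}\ }Z ,$$
where $\pi$ forgets $\gamma$, and $\pi^{\rm loc}$ sends a point to $(\mathcal L_+,\gamma\circ\tau^{-1})$.

**Theorem** (Arasteh Rad [AR, Theorem 3.1]).

*(a) The morphism $\pi^{\rm loc}$ is formally smooth.*

*(b) The morphism $\pi$ is a $K$-torsor. Over an étale cover $U\to M$ it has a section $s$ such that $\pi^{\rm loc}\circ s$ is formally étale.*

### Previous proofs

To my knowledge, Arasteh Rad's is the only proof in this generality. It solves three lifting problems across a nilpotent thickening:

1. It lifts $\gamma$ by a Čech cocycle computation.
2. It constructs a lift of $(\mathcal L_+,\tau,\delta,\gamma)$ for (a).
3. It constructs another lift, and proves it unique, for (b).

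It also takes from [AH] the rigidity of quasi-isogenies and the étale-local triviality of $K$-torsors.

For constant split reductive groups, Hartl and Viehmann had identified the deformation space of a bounded local shtuka with a completion of the bound [HV, Theorem 5.6]. The global analogues generalize a smoothness theorem of Drinfeld. They are due to Varshavsky [V, Theorem 2.20], V. Lafforgue [Laf, Proposition 2.11] and Arasteh Rad–Habibi [AHa]; see also [Y, §4.2]. These arguments use infinitesimal lifting or transversality on smooth charts.

### What is new

The contribution of this note is the proof. Its main point is the diagram (3) below, in which *both* arrows of the roof are pullbacks along Frobenius. Parts (a) and (b) are formal consequences of this diagram, so the three lifting constructions disappear. Rigidity and local triviality are proved along the way.

The argument also gives two refinements:

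- $\pi^{\rm loc}$ is a base change of the Lang map, followed by a $K$-torsor.
- The relative Frobenius of $\pi^{\rm loc}\circ s$ is an isomorphism.

The ingredients are classical. As in the earlier proofs, the underlying fact is that Frobenius kills square-zero ideals. Here it is used once, in Lemma 1, which does not involve shtukas. The Lang map comes from [L], and the embedding $M\subset F_B$ from [HV] and [AH]. A familiar precedent for (3) is the description of global $\mathbb G_m$-shtukas as a pullback of the Lang isogeny [Y, §2.3].

## 2. Three standard facts

Following Kato [K], call $f:X\to Y$ *relatively perfect* if its *Frobenius square*
$$\begin{array}{ccc}X&\xrightarrow{\ f\ }&Y\\ {\scriptstyle\sigma}\big\downarrow&&\big\downarrow{\scriptstyle\sigma}\\ X&\xrightarrow{\ f\ }&Y\end{array}$$
is Cartesian. Equivalently, $\sigma:f^{-1}(y)\to f^{-1}(\sigma y)$ is bijective for all $A$ and all $y\in Y(A)$.

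An étale morphism of schemes is relatively perfect [St, Tag 0EBS]. Hence so is an étale cover of a formal scheme, since its base change to any $\operatorname{Spec}A$ is an étale morphism of schemes.

**Lemma 1.** *A relatively perfect morphism $f:X\to Y$ is formally étale.*

*Proof.* If $I^2=0$, then $a\mapsto a^q$ defines a homomorphism $\varphi:A/I\to A$. For $y\in Y(A)$ with reduction $y_0\in Y(A/I)$, consider
$$f^{-1}(y)\xrightarrow{\ \bmod I\ }f^{-1}(y_0)\xrightarrow{\ \varphi\ }f^{-1}(\sigma y)\xrightarrow{\ \bmod I\ }f^{-1}(\sigma y_0).$$
Both composites of two consecutive arrows are $\sigma$, so they are bijective. Hence the middle arrow is bijective, and then so is the first. ∎

**Lemma 2.** *The Lang map*
$$\lambda:G_B\to G_B,\qquad (t,g)\mapsto\big(t,\ \sigma(g)^{-1}b_t^{-1}g\big)$$
*is relatively perfect, hence formally étale.*

*Proof.* The fibres over $(t,a)$ and $(\sigma t,\sigma a)$ are
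$$\{g: g=b_t\,\sigma(g)\,a\}\qquad\text{and}\qquad\{h: h=\sigma(b_t\,h\,a)\}.$$
The maps $g\mapsto\sigma(g)$ and $h\mapsto b_tha$ are mutually inverse bijections between them. ∎

**Lemma 3.** *Every $K$-torsor $T\to X$ is formally smooth. If $X$ is a scheme or a locally noetherian formal scheme, then $T$ has a section over an étale cover of $X$.*

*Proof.* Suppose first that $X$ is an affine scheme. This case suffices for formal smoothness and for all schemes. Write $K=\varprojlim K_n$ with $K_n(A)=\mathbb P(A[z]/z^n)$. As $\mathbb P$ is smooth, $K_1$ is a smooth affine group, and $K_{n+1}\to K_n$ is surjective with kernel a vector group for $n\ge1$. So $T=\varprojlim T_n$, where $T_1\to X$ is a $K_1$-torsor and each $T_{n+1}\to T_n$ is a torsor under a vector group.

All these maps are smooth, so lifting one stage at a time shows that $T\to X$ is formally smooth. The smooth surjection $T_1\to X$ has a section over an affine étale cover. This section lifts through the tower, because torsors under vector groups are trivial on affine schemes.

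Now let $X=\operatorname{Spf}C$, with ideal of definition $J$. Choose an affine étale cover of $\operatorname{Spec}C/J$ over which $T$ has a section. The cover extends uniquely to compatible affine étale covers of all $\operatorname{Spec}C/J^n$. The section extends step by step, by formal smoothness. ∎

## 3. Proof of the theorem

### The roof in coordinates

If $\mathcal L_+$ is trivialized, then $\tau$ and $\delta$ are elements of $G$, and (1) reads $\lambda(t,\delta)=(t,\tau^{-1})$. As $\zeta$ is nilpotent in $A$, Lemma 2 shows that $\bar\delta$ lifts uniquely to a quasi-isogeny $\delta$ over $A$. For general $\mathcal L_+$ this holds étale locally, and the unique lifts glue.

Equation (1) now just says $\tau=\delta^{-1}\circ b_t\circ\sigma^*\delta$. So a triple $(\mathcal L_+,\tau,\bar\delta)$, bounded or not, is the same thing as a point $x=(\mathcal L_+,\delta)$ of $F(A)$. In particular $M\subset F_B$.

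A trivialization $\gamma$ of $\sigma^*\mathcal L_+$ is the same thing as an element $h=\sigma^*\delta\circ\gamma^{-1}$ of $G(A)$ with $[h]=\sigma x$. Moreover $\gamma\circ\tau^{-1}=(b_th)^{-1}\circ\delta$. Therefore
$$\widetilde M=\big\{(t,x,h)\in B\times F\times G\ :\ \sigma x=[h],\ \ (t,(b_th)^{-1}x)\in Z\big\}, \tag{2}$$
with $\pi(t,x,h)=(t,x)$ and $\pi^{\rm loc}(t,x,h)=(t,(b_th)^{-1}x)$.

### Two Cartesian squares

Let $p:G_B\to F_B$ be the projection, which is a $K$-torsor. Put $\eta(t,x,h)=(\sigma t,h)$.

**Proposition.** *Both squares in the following diagram are Cartesian.*
$$\begin{array}{ccccc}M&\xleftarrow{\ \ \pi\ \ }&\widetilde M&\xrightarrow{\ \pi^{\rm loc}\ }&Z\\ {\scriptstyle\sigma}\big\downarrow&&\big\downarrow{\scriptstyle\eta}&&\big\downarrow{\scriptstyle\sigma}\\ F_B&\xleftarrow{\ \ p\ \ }&G_B&\xrightarrow{\ \ p\lambda\ \ }&F_B\end{array}\tag{3}$$

*Proof.* The left square says that a point of $\widetilde M$ is a point $(t,x)$ of $M$ together with a lift $h$ of $\sigma x$. This is the definition of $\widetilde M$.

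For the right square, substitute $x=b_thy$ in (2). The two conditions become
$$\sigma y=\big[\sigma(h)^{-1}\,b_{\sigma t}^{-1}\,h\big],\qquad (t,y)\in Z .$$
The first says that $\sigma(t,y)=p\lambda(\sigma t,h)$. So these are exactly the conditions defining the fibre product. ∎

### Proof of (a)

By Lemmas 2 and 3, $p\lambda$ is formally smooth. Hence so is its base change $\pi^{\rm loc}$. ∎

### Proof of (b)

The morphism $\pi$ is a base change of $p$, so it is a $K$-torsor.

Apply Lemma 3 to the torsor $p^{-1}(M)\to M$. This gives an étale cover $e:U\to M$ and a morphism $g:U\to G_B$ with $pg=e$. The left square of (3) then gives a section $s=(e,\,g\sigma):U\to\widetilde M$. Explicitly, if $g(u)=(t,a)$, then $s(u)=(t,[a],\sigma a)$. Hence
$$f:=\pi^{\rm loc}s=p\lambda g .$$

Consider the two commutative diagrams
$$\begin{array}{ccccc}U&\xrightarrow{\ s\ }&\widetilde M&\xrightarrow{\ \pi\ }&M\\ {\scriptstyle\sigma}\big\downarrow&&\big\downarrow{\scriptstyle\eta}&&\big\downarrow{\scriptstyle\sigma}\\ U&\xrightarrow{\ g\ }&G_B&\xrightarrow{\ p\ }&F_B\end{array}\qquad\qquad\begin{array}{ccccc}U&\xrightarrow{\ s\ }&\widetilde M&\xrightarrow{\ \pi^{\rm loc}\ }&Z\\ {\scriptstyle\sigma}\big\downarrow&&\big\downarrow{\scriptstyle\eta}&&\big\downarrow{\scriptstyle\sigma}\\ U&\xrightarrow{\ g\ }&G_B&\xrightarrow{\ p\lambda\ }&F_B\end{array}$$
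They have the same left square, and their right squares are Cartesian by the Proposition. By the pasting law, each outer rectangle is Cartesian if and only if the common left square is.

The outer rectangles are the Frobenius squares of $e$ and of $f$, with the lower right corner $M$ or $Z$ enlarged to $F_B$. This enlargement does not change the fibre product. The first rectangle is Cartesian because $e$ is étale, so the second is Cartesian too. Thus $f$ is relatively perfect, and it is formally étale by Lemma 1. ∎

**Remark.** The section $s$ is the one used in [AR]: it is the Frobenius pullback of a trivialization of $\mathcal L_+$. The Proposition and part (a) hold, with the same proofs, for every smooth affine $\mathbb P$ and every $K$-stable subsheaf $Z\subset F_B$. So does the relative perfectness of $\pi^{\rm loc}s$, for every representable étale $U\to M$ on which $\mathcal L_+$ is trivialized. The other hypotheses serve only to make $M$ a formal scheme.

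## References

[AR] E. Arasteh Rad, *Local models for Rapoport–Zink spaces for local $\mathbb P$-shtukas*, arXiv:2010.05361. An earlier account is arXiv:1807.03301.

[AHa] E. Arasteh Rad and S. Habibi, *Local models for the moduli stacks of global $G$-shtukas*, Math. Res. Lett. 26 (2019), 323–364.

[AH] E. Arasteh Rad and U. Hartl, *Local $\mathbb P$-shtukas and their relation to global $\mathfrak G$-shtukas*, Münster J. Math. 7 (2014), 623–670.

[HV] U. Hartl and E. Viehmann, *The Newton stratification on deformations of local $G$-shtukas*, J. reine angew. Math. 656 (2011), 87–129.

[K] K. Kato, *Duality theories for the $p$-primary étale cohomology I*, in: Algebraic and Topological Theories, Kinokuniya, 1986, 127–148.

[Laf] V. Lafforgue, *Chtoucas pour les groupes réductifs et paramétrisation de Langlands globale*, J. Amer. Math. Soc. 31 (2018), 719–891.

[L] S. Lang, *Algebraic groups over finite fields*, Amer. J. Math. 78 (1956), 555–563.

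[St] The Stacks Project Authors, *The Stacks Project*.

[V] Y. Varshavsky, *Moduli spaces of principal $F$-bundles*, Selecta Math. (N.S.) 10 (2004), 131–166.

[Y] Z. Yun, *Introduction to Shtukas and their moduli*, arXiv:2411.10248.
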